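\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{\textsf{Newton inequalities and optimal log-concavity\\ for composition polynomials.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Composition polynomials measure the pieces of a natural subdivision of a lifted generalized permutahedron. Ardila and Doker proved that the reduced composition polynomials have positive coefficients, and asked whether these are unimodal or log-concave. We show that they satisfy a sharp deformation of Newton's inequalities, and we find all cases of equality. The classical inequalities are recovered when the number of parts tends to infinity.

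As a consequence we determine, for all $n$, $k$ and $i$, the exact minimum and maximum of the ratio $f_i^2/(f_{i-1}f_{i+1})$ over the compositions of $n$ into $k$ parts. For $k\geq 2$ the minimum exceeds $1$. We also prove a Brunn--Minkowski inequality with the best exponent, and find a zero-free sector of the best possible order.
\end{abstract}

\section{\textsf{Introduction.}}

The lifting construction of Ardila and Doker \cite{AD} raises the dimension of a generalized permutahedron by one; for instance, it produces the multiplihedron from the associahedron. The lifted polytope depends on a parameter $q$ and has a natural subdivision. Up to a constant, the volume of each piece is $(1-q)^kf_c(q)$, where $c$ is a composition of $n$ into $k$ parts and
\[
f_c(q)=f_0+f_1q+\cdots+f_Nq^N, \qquad N=n-k,
\]
is its \emph{reduced composition polynomial}. Ardila and Doker showed that the $f_i$ are positive \cite[Theorem 6.5]{AD}. On the basis of extensive computations, they asked whether the $f_i$ are always unimodal, or even log-concave \cite[Question 7.5 and Section 10]{AD}. Novelli and Thibon \cite{NT} later gave a combinatorial interpretation of $f_c(q)$.

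The qualitative question is within reach of older results, although we have not seen this pointed out. The $f_i$ are the values of a discrete B-spline \cite{dB,Jia}. They are also proportional to specializations of skew Schur polynomials, so the inequality $f_i^2\geq f_{i-1}f_{i+1}$ can be deduced from work of Okounkov \cite{Ok} or of Lam, Postnikov and Pylyavskyy \cite{LPP}; see Section \ref{sec:tableaux}. However, this inequality is never tight when $k\geq2$. Our goal is to find the inequalities that are.

In Part 1 we prove that the normalized coefficients $e_i=f_i/\binom Ni$ satisfy
\begin{equation}\label{eq:newton}
e_i^2-e_{i-1}e_{i+1}\ \geq\ -\frac1n\,(e_{i-1}+e_i)(e_i+e_{i+1}) \qquad (0<i<N),
\end{equation}
and we classify the cases of equality. With $0$ on the right, these would be Newton's inequalities for a real-rooted polynomial. Those fail for $f_c(q)$ in general, but they are a limiting case of \eqref{eq:newton}. Other deformations of the inequalities of Newton and Laguerre, for polynomials with well separated real roots, appear in \cite[Section 8.16]{Fi} and \cite{CC}.

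In Part 2 we use \eqref{eq:newton} to solve several extremal problems for compositions with $k\geq2$ parts. In the following table, $m=\max(i,N-i)$.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|l|}
\hline
problem & answer\\
\hline\hline
minimum of $f_i^2/(f_{i-1}f_{i+1})$, given $n,k,i$ & $1+\frac{k-1}{m(m+k)}$\\
\hline
maximum of $f_i^2/(f_{i-1}f_{i+1})$, given $n,k,i$ & $\bigl(1+\frac{k-1}{i}\bigr)\bigl(1+\frac{k-1}{N-i}\bigr)$\\
\hline
largest $p$ making $(f_i^{\,p})$ always concave, given $k$ & $\frac1{k-1}$\\
\hline
minimum of $|\arg z|$ over the zeros $z$, given $n,k$ & of order $\sqrt{k/(nN)}$\\
\hline
\end{tabular}
\end{center}

\noindent The first three answers are exact. The last one is determined only up to absolute constants.

\bigskip\bigskip

\noindent{\Large\textsf{PART 1. NEWTON INEQUALITIES.}}

\bigskip

In Section \ref{sec:exponents} we encode the coefficients of $f_c(q)$ by their \emph{local exponents} and state our results, Theorems \ref{th:main}--\ref{th:zeros}. In Section \ref{sec:formulas} we bound the local exponents. In Section \ref{sec:signs} we show that they decrease, which is equivalent to \eqref{eq:newton}.

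\section{\textsf{Composition polynomials and local exponents.}}\label{sec:exponents}

Let $c=(c_1,\dots,c_k)$ be a composition of $n$, that is, a tuple of positive integers with sum $n$. Put $N=n-k$ and $\beta_j=c_1+\cdots+c_j$, so that $0=\beta_0<\cdots<\beta_k=n$. We write $\bar c=(c_k,\dots,c_1)$, and $1^r$ stands for $r$ consecutive entries equal to $1$.

\begin{deff}\cite{AD}
The \emph{composition polynomial} of $c$ and its \emph{reduced} version are the polynomials given for $0\leq q<1$ by
\[
g_c(q)=\int_{q\leq t_1\leq\cdots\leq t_k\leq1}t_1^{c_1-1}\cdots t_k^{c_k-1}\,dt,
\qquad
f_c(q)=\frac{g_c(q)}{(1-q)^k}=\sum_{i=0}^Nf_iq^i .
\]
We set $f_i=0$ for $i<0$ and for $i>N$.
\end{deff}

If $N=0$ then $f_c$ is constant. If $k=1$ then $f_0=\cdots=f_N$, and \eqref{eq:newton} is an equality. \textbf{From now on we assume that $k\geq2$ and $N\geq1$.}

\begin{deff}
For $1\leq i\leq N$ let $w_i=if_i+(N+1-i)f_{i-1}>0$. The $i$th \emph{local exponent} of $c$ is
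\[
a_i=a_i(c)=\frac{n\,i\,f_i}{w_i}-i=\frac{n\,e_i}{e_{i-1}+e_i}-i .
\]
\end{deff}

Equivalently, $a_i$ is determined by
\begin{equation}\label{eq:ratio}
\frac{f_i}{f_{i-1}}=\rho_i(a_i),\qquad\text{where}\quad \rho_i(a)=\frac{N+1-i}{i}\cdot\frac{i+a}{n-i-a}.
\end{equation}
The $\rho_i(a)$ are the consecutive ratios of the sequence $\binom{i+a}{i}\binom{N-i+b}{N-i}$ with $a+b=k-1$. This sequence is a discrete version of $x^a(1-x)^b$, which explains the name. Notice that
\begin{equation}\label{eq:difference}
a_i-a_{i+1}=1+n\,\frac{e_i^2-e_{i-1}e_{i+1}}{(e_{i-1}+e_i)(e_i+e_{i+1})},
\end{equation}
so \eqref{eq:newton} says exactly that $a_i\geq a_{i+1}$. Here are four examples.

\begin{itemize}
\item $f_{(2,2,2,2)}=\frac1{384}(1+q)^4$ has local exponents $3,2,1,0$.
\item $f_{(1,2,2)}=\frac1{120}(8+9q+3q^2)$ has local exponents $\frac45,0$.
\item $f_{(1,3,2,1)}=\frac1{5040}(30+64q+76q^2+40q^3)$ has local exponents $\frac{21}{11},\frac95,\frac97$.
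\item $f_{(3,5)}=\frac1{120}(5+10q+15q^2+12q^3+9q^4+6q^5+3q^6)$ has local exponents $1,1,0,0,0,0$.
\end{itemize}

By \eqref{eq:difference}, the classical Newton inequality holds at $i$ if and only if $a_i-a_{i+1}\geq1$. Each of the last three examples violates it.

We can now state our main theorem and its three applications.

\begin{theorem}\label{th:main}
Let $c$ be a composition of $n$ into $k$ parts.
\begin{enumerate}
\item The local exponents satisfy
\[
k-1\geq a_1\geq a_2\geq\cdots\geq a_N\geq0 .
\]
\item We have $a_i=k-1$ if and only if $i<c_1$, and $a_i=0$ if and only if $i>N+1-c_k$.
\item If $c=(1^b,N+1,1^a)$, then $a_1=\cdots=a_N=a$. For every other $c$ we have $a_i>a_{i+1}$, unless both numbers are $k-1$ or both are $0$.
\item For fixed $n$ and $k$, the convex hull of the vectors $(a_1(c),\dots,a_N(c))$ is the whole simplex defined by the inequalities of statement 1.
\end{enumerate}
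\end{theorem}

\begin{theorem}\label{th:logconcave}
Let $0<i<N$ and $m=\max(i,N-i)$. Then
\[
1+\frac{k-1}{m(m+k)}\ \leq\ \frac{f_i^2}{f_{i-1}f_{i+1}}\ \leq\ \Bigl(1+\frac{k-1}{i}\Bigr)\Bigl(1+\frac{k-1}{N-i}\Bigr).
\]
Equality holds on the left if and only if $m=i$ and $c_1\geq m+2$, or $m=N-i$ and $c_k\geq m+2$. Equality holds on the right if and only if $c=(i+1,1^{k-2},N-i+1)$.

In particular, both bounds are attained for all $n,k,i$, and the coefficients of $f_c(q)$ are strictly log-concave and unimodal.
\end{theorem}

\begin{theorem}\label{th:BM}
The sequence $f_0^{1/(k-1)},\dots,f_N^{1/(k-1)}$ is concave. No exponent larger than $1/(k-1)$ has this property for all compositions with $k$ parts.
\end{theorem}

\begin{theorem}\label{th:zeros}
Let $\kappa=\frac{k-1}{nN}$. Every complex zero $z$ of $f_c(q)$ satisfies $|\arg z|\geq\sqrt{\kappa/2}$. On the other hand, there is an absolute constant $C$ such that, for all $n>k\geq2$, the polynomial $f_{(N+1,1^{k-1})}(q)$ has a zero with $|\arg z|\leq C\sqrt\kappa$.
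\end{theorem}

\section{\textsf{Integral and explicit formulas.}}\label{sec:formulas}

We need one result of Ardila and Doker \cite[Theorem 6.3]{AD}:
\begin{equation}\label{eq:explicit}
g_c(q)=\sum_{j=0}^k\gamma_jq^{\beta_j},\qquad \gamma_j=\prod_{l\neq j}\frac1{\beta_l-\beta_j}.
\end{equation}
Thus $g_c(q)$ has only $k+1$ terms, and $\gamma_j$ has sign $(-1)^j$.

Substituting $t_j=s_j+(1-s_j)q$ in the definition of $g_c(q)$, we get
\begin{equation}\label{eq:integral}
f_c(q)=\int_{0\leq s_1\leq\cdots\leq s_k\leq1}\ \prod_{j=1}^k\bigl(s_j+(1-s_j)q\bigr)^{c_j-1}\,ds .
\end{equation}
This holds for every composition, and it shows again that $f_0,\dots,f_N>0$ and $f_c(1)=1/k!$. The change of variables $s_j\mapsto1-s_{k+1-j}$ gives $f_{\bar c}(q)=q^Nf_c(1/q)$. Reversing $c$ therefore reverses the sequence $(e_i)$, and
\begin{equation}\label{eq:reverse}
a_i(\bar c)=k-1-a_{N+1-i}(c).
\end{equation}

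\begin{lemma}\label{lem:onepart}
If $c=(1^b,N+1,1^a)$, then $f_i=\frac{N!}{n!}\binom{i+a}{a}\binom{N-i+b}{b}$, and all the local exponents equal $a$.
\end{lemma}

\begin{proof}
Integrating out every variable of \eqref{eq:integral} except $s=s_{b+1}$, we find
\[
f_i=\frac1{a!\,b!}\binom Ni\int_0^1s^{N-i+b}(1-s)^{i+a}\,ds .
\]
Now evaluate the beta integral and compare with \eqref{eq:ratio}.
\end{proof}

\begin{lemma}\label{lem:bounds}
For $1\leq i\leq N$ we have $a_i\leq k-1$, with equality if and only if $i<c_1$. We also have $a_i\geq0$, with equality if and only if $i>N+1-c_k$.
\end{lemma}

\begin{proof}
Let $c'=(c_2,\dots,c_k)$. Since $g_c(q)=\int_q^1t^{c_1-1}g_{c'}(t)\,dt$, we have $-q\frac{d}{dq}g_c(q)=q^{c_1}g_{c'}(q)$. Dividing by $(1-q)^{k-1}$ gives
\[
\sum_i\bigl((i+k-1)f_{i-1}-if_i\bigr)q^i=q^{c_1}f_{c'}(q).
\]
The coefficients on the right are positive in degrees $c_1,\dots,N+1$ and zero elsewhere. The first statement follows because
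\[
(k-1-a_i)\,w_i=(N+1-i)\bigl((i+k-1)f_{i-1}-if_i\bigr).
\]
The second follows from the first by \eqref{eq:reverse}.
\end{proof}

\section{\textsf{A rule of signs for the local exponents.}}\label{sec:signs}

Fix a real number $a$, let $b=k-1-a$, and define
\[
u(q)=\sum_{i=1}^N(a_i-a)\,w_i\,q^i,\qquad v(q)=(1-q)^ku(q).
\]
The signs of the coefficients of $u$ record which local exponents lie above $a$ and which lie below it. We will control them by counting sign changes in $v$. Such counts are a standard tool for splines \cite{dB,Jia}. Here they apply because $v$, like $g_c$, has few terms. The identity responsible for this is the operator form of Euler's transformation of the hypergeometric equation.

\begin{lemma}\label{lem:euler}
We have $v=\sum_{j=0}^k(X_j+Y_j)$, where
\[
X_j=\gamma_j\,\beta_j(n-a-\beta_j)\,q^{\beta_j},\qquad
Y_j=\gamma_j\,(b-\beta_j)(n-\beta_j)\,q^{\beta_j+1}.
\]
\end{lemma}

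\begin{proof}
For $1\leq i\leq N$ we have
\[
(a_i-a)\,w_i=i(n-a-i)f_i-(i+a)(N+1-i)f_{i-1},
\]
and the right side vanishes for all other integers $i$. Let $\theta=q\frac{d}{dq}$ and consider the operators
\begin{align*}
H&=\theta(n-a-\theta)-q(\theta+1+a)(N-\theta)\\
&=-(1-q)\theta^2+\bigl(n-a-(N-1-a)q\bigr)\theta-N(1+a)q,\\[3pt]
K&=\theta(n-a-\theta)+q(b-\theta)(n-\theta)\\
&=-(1-q)\theta^2+\bigl(n-a-(n+b)q\bigr)\theta+nbq .
\end{align*}
Then $u=Hf_c$, and $\sum_j(X_j+Y_j)=Kg_c$ by \eqref{eq:explicit}. So it is enough to check that $(1-q)^kH(1-q)^{-k}=K$. This conjugation replaces $\theta$ and $\theta^2$ by
\[
\theta+\frac{kq}{1-q}\qquad\text{and}\qquad\theta^2+\frac{2kq}{1-q}\,\theta+\frac{kq(1+kq)}{(1-q)^2}.
\]
Hence it fixes the coefficient of $\theta^2$ in $H$, adds $-2kq$ to the coefficient of $\theta$, and adds
\[
\frac{kq}{1-q}\bigl(n-a-(N-1-a)q-1-kq\bigr)=k(n-1-a)q
\]
to the term of order zero. Since $N-1-a+2k=n+b$ and $k(n-1-a)-N(1+a)=nb$, the result is $K$.
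\end{proof}

\begin{deff}
An \emph{alternation of length $\ell$} in a real polynomial $\sum_xp_xq^x$ is a sequence of degrees $x_1<\cdots<x_\ell$ such that $p_{x_1},\dots,p_{x_\ell}$ are nonzero and alternate in sign. Its \emph{initial sign} is the sign of $p_{x_1}$.
\end{deff}

The next lemma is the usual step in the proof of Descartes' rule of signs.

\begin{lemma}\label{lem:descartes}
If $p(q)$ has an alternation of length $\ell\geq1$, then $(1-q)p(q)$ has an alternation of length $\ell+1$ with the same initial sign.
\end{lemma}

\begin{proof}
Add up the coefficients of $(1-q)p(q)$ over each of the intervals $[0,x_1]$, $(x_1,x_2]$, \dots, $(x_\ell,\infty)$. The sums are $p_{x_1},\ p_{x_2}-p_{x_1},\ \dots,\ p_{x_\ell}-p_{x_{\ell-1}},\ -p_{x_\ell}$, which are nonzero and alternate in sign. In each interval choose a coefficient having the sign of the sum.
\end{proof}

\begin{prop}\label{prop:signs}
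For every real $a$, the polynomial $v$ has the following properties.
\begin{enumerate}
\item It has no alternation of length $k+3$.
\item It has no alternation of length $k+2$ with negative initial sign.
\item If $a\neq0$ and $\deg v\leq n-2$, then it has no alternation of length $k+1$.
\end{enumerate}
\end{prop}

\begin{proof}
List the terms of Lemma \ref{lem:euler} in the order $X_0,Y_0,X_1,Y_1,\dots,X_k,Y_k$. The exponents of $q$ weakly increase along this list. Give each term a \emph{level} in $\{0,\dots,k+1\}$ by setting
\[
\operatorname{lev}(X_j)=\begin{cases}j&\text{if }\beta_j\leq n-a,\\ j+1&\text{if }\beta_j>n-a,\end{cases}
\qquad
\operatorname{lev}(Y_j)=\begin{cases}j&\text{if }\beta_j\leq b,\\ j+1&\text{if }\beta_j>b.\end{cases}
\]
Since $\gamma_j$ has sign $(-1)^j$ and $0\leq\beta_j\leq n$, a nonzero term of level $l$ has sign $(-1)^l$. Since $b<n-a$, we have $\operatorname{lev}(X_j)\leq\operatorname{lev}(Y_j)$. Also $\operatorname{lev}(Y_j)\leq j+1\leq\operatorname{lev}(X_{j+1})$. So the levels weakly increase along the list as well.

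Consider an alternation $x_1<\cdots<x_\ell$ of $v$. For each $r$, choose a nonzero term of degree $x_r$ in the list whose sign is that of the coefficient of $q^{x_r}$ in $v$. The levels of the chosen terms weakly increase and alternate in parity, so they strictly increase. This gives $\ell\leq k+2$. If the initial sign is negative, then the first level is odd, and $\ell\leq k+1$. This proves the first two statements.

Now suppose that $a\neq0$ and $\deg v\leq n-2$. The term $X_k=-\gamma_kna\,q^n$ is nonzero, so it must be cancelled. The only other term that can have degree $n$ is $Y_{k-1}$, and therefore $\beta_{k-1}=n-1$. It follows that every term of degree at most $n-2$ is an $X_j$ or a $Y_j$ with $j\leq k-2$. These have levels in $\{0,\dots,k-1\}$, so $\ell\leq k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Lemma \ref{lem:bounds} gives statement 2 and the outer inequalities of statement 1. Suppose that $a_i<a_{i+1}$, and choose $a$ strictly between them. Then $u$ has an alternation of length $2$ with negative initial sign. Applying Lemma \ref{lem:descartes} $k$ times, we find an alternation of length $k+2$ with negative initial sign in $v$. This contradicts Proposition \ref{prop:signs}.2, and statement 1 is proved.

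The first half of statement 3 is Lemma \ref{lem:onepart}. For the second half, suppose that $a_i=a_{i+1}=a$ with $0<a<k-1$. We must show that only one part of $c$ exceeds $1$. By statement 1 we can write $u=u^++u^-$, where $u^+$ has nonnegative coefficients and degree at most $i-1$, while $u^-$ has nonpositive coefficients and is divisible by $q^{i+2}$. We rule out three cases.

\begin{itemize}
\item Suppose $u^+\neq0$ and $u^-\neq0$. By Lemma \ref{lem:descartes}, $(1-q)^2u^+$ has an alternation with signs $+,-,+$ in degrees at most $i+1$, and $(1-q)^2u^-$ has one with signs $-,+,-$ in degrees at least $i+2$. The two polynomials have disjoint supports, so $(1-q)^2u$ has an alternation of length $6$. Since $k\geq2$, the polynomial $v$ has one of length $k+4$, contradicting Proposition \ref{prop:signs}.1.
\item Suppose $u^+\neq0$ and $u^-=0$. Then $\deg v\leq i-1+k\leq n-2$, and $v$ has an alternation of length $k+1$ by Lemma \ref{lem:descartes}. This contradicts Proposition \ref{prop:signs}.3.
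\item Suppose $u^+=0$ and $u^-\neq0$. By \eqref{eq:reverse}, this is the previous case with $\bar c$, $N-i$ and $k-1-a$ in place of $c$, $i$ and $a$.
\end{itemize}

Therefore $u=0$ and $v=0$. If $c_{j+1}\geq2$, then $Y_j$ is the only term of the list with exponent $\beta_j+1$. It must vanish, which forces $\beta_j=b$. This happens for at most one $j$, as desired.

Finally, the vertices of the simplex in statement 4 are the vectors consisting of $j$ entries $k-1$ followed by $N-j$ zeros, for $0\leq j\leq N$. By statement 2, these are the vectors of local exponents of the compositions $(j+1,1^{k-2},N-j+1)$.
\end{proof}

\begin{rem}
Theorem \ref{th:main} implies Newton's inequalities for every real polynomial whose roots are all negative. Up to a scalar, such a polynomial is $\prod_{l=1}^N(p_l+(1-p_l)q)$ with $0<p_l<1$. For each $k$, let $c$ have parts $c_j=1+\#\{l:\lceil kp_l\rceil=j\}$. Under the uniform probability measure on the simplex in \eqref{eq:integral}, the coordinate $s_j$ has mean $j/(k+1)$ and variance less than $1/k$. Hence $k!f_c(q)$ tends coefficientwise to the given product as $k\to\infty$. Since $n\to\infty$, the inequality \eqref{eq:newton} becomes $e_i^2\geq e_{i-1}e_{i+1}$ in the limit.
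\end{rem}

\bigskip\bigskip

\noindent{\Large\textsf{PART 2. LOG-CONCAVITY AND ZEROS.}}

\bigskip

We now turn to the applications. In Section \ref{sec:concavity} we prove Theorems \ref{th:logconcave} and \ref{th:BM}, and in Section \ref{sec:zeros} we prove Theorem \ref{th:zeros}. In Section \ref{sec:tableaux} we restate our results for Young tableaux and compare them with the known log-concavity of Schur polynomials. Section \ref{sec:questions} lists some open problems.

\section{\textsf{Optimal concavity of the coefficients.}}\label{sec:concavity}

\begin{proof}[Proof of Theorem \ref{th:logconcave}]
By \eqref{eq:ratio},
\[
\frac{f_i^2}{f_{i-1}f_{i+1}}=\frac{\rho_i(a_i)}{\rho_{i+1}(a_{i+1})},
\]
and the functions $\rho_i$ and $\rho_{i+1}$ are positive and strictly increasing on $[0,k-1]$. So the ratio is at most $\rho_i(k-1)/\rho_{i+1}(0)$, which is the stated upper bound. Equality means that $a_i=k-1$ and $a_{i+1}=0$. By Theorem \ref{th:main}.2 this says that $c_1\geq i+1$ and $c_k\geq N-i+1$, that is, $c=(i+1,1^{k-2},N-i+1)$.

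For the lower bound write $a=a_i$. Since $a_{i+1}\leq a$, we have
\[
\frac{f_i^2}{f_{i-1}f_{i+1}}\geq\frac{\rho_i(a)}{\rho_{i+1}(a)}=\psi_i(a)\,\psi_{N-i}(k-1-a),
\]
with equality if and only if $a_{i+1}=a$, where
\[
\psi_l(x)=\frac{l+1}{l}\cdot\frac{l+x}{l+x+1}=1+\frac{x}{l(l+x+1)} .
\]
Each $\psi_l$ is positive and strictly concave for $x\geq0$, and $\psi_l(0)=1$. Hence the logarithm of $\psi_i(a)\psi_{N-i}(k-1-a)$ is strictly concave on $[0,k-1]$, and it can attain its minimum only at an endpoint. The product equals $\psi_i(k-1)$ at $a=k-1$ and $\psi_{N-i}(k-1)$ at $a=0$. Since $\psi_l(k-1)$ strictly decreases with $l$, the minimum is $\psi_m(k-1)$, which is the stated lower bound.

Thus equality holds if and only if $m=i$ and $a_i=a_{i+1}=k-1$, or $m=N-i$ and $a_i=a_{i+1}=0$. Theorem \ref{th:main}.2 turns these into the stated conditions. One of them is met by $(N+1,1^{k-1})$ or by its reverse.
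\end{proof}

For continuous B-splines, the analogue of Theorem \ref{th:BM} comes from Brunn's theorem on the sections of a convex body, applied to a simplex; see Curry and Schoenberg \cite{CS}. In the discrete setting we use the local exponents instead.

\begin{proof}[Proof of Theorem \ref{th:BM}]
Let $d=k-1$ and $0<i<N$. We need $f_{i-1}^{1/d}+f_{i+1}^{1/d}\leq2f_i^{1/d}$, which is clear if $f_i\geq f_{i-1}$ and $f_i\geq f_{i+1}$. Reversing $c$ if necessary, we may assume that $f_{i+1}>f_i$. Then $f_i>f_{i-1}$ by log-concavity.

For $l=i,i+1$ define $t_l>0$ by $f_l/f_{l-1}=1+d/t_l$. From \eqref{eq:ratio} we compute
\[
\frac{d}{t_l}=\frac{(N+1)a_l-dl}{l(n-l-a_l)},\qquad\text{and so}\qquad t_l-l=\frac{n\,l\,(d-a_l)}{(N+1)a_l-dl}.
\]
The last fraction has a nonnegative numerator and a positive denominator. By Theorem \ref{th:main}, as $l$ goes from $i$ to $i+1$ the numerator weakly increases and the denominator decreases. Therefore $t_{i+1}\geq t_i+1$.

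The function $G(x)=\bigl(x(x+1)\cdots(x+d-1)\bigr)^{1/d}$ is a geometric mean of affine functions, so it is concave for $x>0$. It satisfies $G(x+1)^d/G(x)^d=1+d/x$. Hence
\[
\Bigl(\frac{f_{i-1}}{f_i}\Bigr)^{1/d}+\Bigl(\frac{f_{i+1}}{f_i}\Bigr)^{1/d}\leq\frac{G(t_i)+G(t_i+2)}{G(t_i+1)}\leq2 .
\]

To see that the exponent is optimal, take $c=(N+1,1^d)$, for which $f_i/f_0=\binom{i+d}{d}$ by Lemma \ref{lem:onepart}. If $(f_i^{\,p})$ is concave, then $\binom{N+d}{d}^p\leq1+N(k^p-1)$. For $p>1/d$ this fails when $N$ is large.
\end{proof}

\section{\textsf{Zeros of composition polynomials.}}\label{sec:zeros}

Log-concavity alone cannot exclude zeros of argument $2\pi/(N+1)$, as $1+q+\cdots+q^N$ shows. The sector of Theorem \ref{th:zeros} is wider by a factor of order $\sqrt{\min(k,N)}$. We obtain it from Theorem \ref{th:logconcave} through the standard second moment bound for a characteristic function.

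\begin{proof}[Proof of Theorem \ref{th:zeros}]
\textbf{The sector.} Theorem \ref{th:logconcave} gives $f_i^2\geq(1+\kappa)f_{i-1}f_{i+1}$ for all $i$, and we have $0<\kappa<1$. Let $z$ be a zero of $f_c$, with modulus $r>0$ and argument $\varphi\in(-\pi,\pi]$. Choose $s$ maximizing $f_sr^s$, and consider the probability distribution $p_j=f_{s+j}r^{s+j}/f_c(r)$ on $\mathbb Z$.

Since $p_0\geq p_1$, induction gives $p_{j-1}\geq(1+\kappa)^{j-1}p_j$ for $j\geq1$. In particular $\kappa(j-1)p_j\leq p_{j-1}-p_j$. Multiplying by $j$ and summing, we get
\[
\kappa\sum_{j\geq1}j(j-1)p_j\leq\sum_{j\geq0}p_j\leq1 .
\]
The same argument applies to the sequence $p_{-j}$. Therefore $\sigma^2=\sum_jj^2p_j$ satisfies
\[
\sigma^2\leq\frac2\kappa+\sum_j|j|\,p_j\leq\frac2\kappa+\sigma .
\]
For $y=\sigma\sqrt\kappa$ this implies $y^2\leq2+y$, so $y\leq2$. Finally, $f_c(z)=0$ gives
\[
0=\sum_jp_j\cos(j\varphi)\geq1-\frac{\varphi^2\sigma^2}{2}\geq1-\frac{2\varphi^2}{\kappa},
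\]
and so $|\varphi|\geq\sqrt{\kappa/2}$.

\medskip

\noindent\textbf{Optimality.} Let $c=(N+1,1^{k-1})$, so that $f_i$ is proportional to $\binom{i+k-1}{k-1}$ for $0\leq i\leq N$. If no constant $C$ works, then there is a sequence of pairs $(N,k)$ along which $\min|\arg z|/\sqrt\kappa\to\infty$, the minimum being over the zeros of $f_c$. Then $\kappa\to0$, and $N\to\infty$ because $\kappa\geq1/(N(N+2))$. Passing to a subsequence, we may assume that $k$ is constant or that $k\to\infty$.

If $k$ is constant, then $\sqrt\kappa\sim\sqrt{k-1}/N$. By convergence of Riemann sums,
\[
\frac{f_c(e^{\zeta/N})}{Nf_N}\longrightarrow F(\zeta):=\int_0^1x^{k-1}e^{\zeta x}\,dx
\]
locally uniformly for $\zeta\in\mathbb C$.

If $k\to\infty$, let $r=f_{N-1}/f_N$ and $h_j=f_{N-j}r^{-j}/f_N$ for $j\geq0$. Then $h_0=h_1=1$ and
\[
\frac{h_j^2}{h_{j-1}h_{j+1}}=1+\frac{k-1}{(N-j)(n-j)}\qquad(0<j<N).
\]
Thus $h_j\leq(1+\kappa)^{-\binom j2}$ for all $j$. Moreover $\kappa N^2=(k-1)N/n\to\infty$, so $\kappa^{-1/2}=o(N)$. It follows that $\log h_j=-(1+o(1))\kappa\binom j2$ uniformly for $j=O(\kappa^{-1/2})$. By dominated convergence,
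\[
\sqrt\kappa\,\sum_{j\geq0}h_je^{\zeta j\sqrt\kappa}\longrightarrow F(\zeta):=\int_0^\infty e^{\zeta x-x^2/2}\,dx
\]
locally uniformly. The left side is $f_c(re^{-\zeta\sqrt\kappa})$ times a function without zeros.

In both cases $F$ is entire of finite order, and $\log|F(-t)|=-\alpha\log t+O(1)$ as $t\to+\infty$, with $\alpha=k$ or $\alpha=1$ respectively. So $F$ is not the exponential of a polynomial, and by Hadamard's factorization theorem it has a zero $\zeta_0$. By Hurwitz's theorem the approximating functions have zeros tending to $\zeta_0$. These give zeros of $f_c$ with $|\arg z|=O(\sqrt\kappa)$ along the subsequence, a contradiction.
\end{proof}

\section{\textsf{Composition polynomials and Young tableaux.}}\label{sec:tableaux}

Let $\lambda_j=\beta_{k+1-j}-(k+1-j)$ for $1\leq j\leq k+1$. The map $c\mapsto\lambda$ is a bijection from the compositions of $n$ into $k$ parts to the partitions with at most $k$ rows and $\lambda_1=N$. The next statement is a standard specialization of the bialternant formula for the Schur polynomial $s_\lambda$; see \cite{BO} for far more general formulas.

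\begin{prop}\label{prop:schur}
We have $f_c(q)=\dfrac{s_\lambda(q,1^k)}{k!\,s_\lambda(1^{k+1})}$.
\end{prop}

\begin{proof}
For distinct numbers $x_1,\dots,x_k$, the bialternant formula shows that the polynomial $s_\lambda(q,x_1,\dots,x_k)\prod_l(x_l-q)$ lies in the span of $q^{\beta_0},\dots,q^{\beta_k}$. By continuity, so does $(1-q)^ks_\lambda(q,1^k)$. An element $\sum_jy_jq^{\beta_j}$ of this span is divisible by $(1-q)^k$ if and only if $\sum_jy_j\beta_j^{\,l}=0$ for $0\leq l<k$. This Vandermonde system has a one-dimensional space of solutions, so $s_\lambda(q,1^k)$ is proportional to $f_c(q)$. Setting $q=1$ gives the constant.
\end{proof}

\begin{cor}
Let $\lambda$ be a nonempty partition with at most $k$ rows, where $k\geq2$, and let $N=\lambda_1$ and $n=N+k$. Let $T_i$ be the number of semistandard tableaux of shape $\lambda$ with entries in $\{1,\dots,k+1\}$ and exactly $i$ ones. Then Theorems \ref{th:main}--\ref{th:zeros} hold with $T_i$ in place of $f_i$.
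\end{cor}

\begin{proof}
We have $s_\lambda(q,1^k)=\sum_iT_iq^i$, and all four theorems are invariant under scaling $f_c$ by a positive constant.
\end{proof}

\begin{rem}
We have $T_i=s_{\lambda/(i)}(1^k)$. The difference $s_{\lambda/(i)}^2-s_{\lambda/(i-1)}s_{\lambda/(i+1)}$ is a nonnegative combination of monomials by Okounkov \cite{Ok}, and of Schur functions by Lam, Postnikov and Pylyavskyy \cite{LPP}. Together with Proposition \ref{prop:schur}, either result gives $f_i^2\geq f_{i-1}f_{i+1}$. Theorem \ref{th:logconcave} replaces the constant $1$ in this inequality by the best possible one, and its proof does not use these results.
\end{rem}

\section{\textsf{Questions and further directions.}}\label{sec:questions}

We leave three problems open.

\begin{itemize}
\item Determine the exact zero-free sector for given $n$ and $k$. Is the smallest argument of a zero always attained by $(N+1,1^{k-1})$?
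\item After clearing denominators, \eqref{eq:newton} compares weighted counts of pairs of tableaux. Is there an injective proof?
\item Find the analogue of Theorem \ref{th:logconcave} for the sequence $s_{\lambda/(i)}(x_1,\dots,x_k)$, where $x_1,\dots,x_k$ are arbitrary positive numbers.
\end{itemize}

\begin{thebibliography}{99}
\small

\bibitem{AD}
F. Ardila and J. Doker. \textit{Lifted generalized permutahedra and composition polynomials.} Adv. in Appl. Math. \textbf{50} (2013), 607--633. \texttt{arXiv:1201.2977}.

\bibitem{dB}
C. de Boor. \textit{Splines as linear combinations of B-splines. A survey.} In: Approximation Theory II, Academic Press, New York, 1976, 1--47.

\bibitem{BO}
A. Borodin and G. Olshanski. \textit{The boundary of the Gelfand--Tsetlin graph: A new approach.} Adv. Math. \textbf{230} (2012), 1738--1779.

\bibitem{CC}
G. Csordas and M. Chasse. \textit{Discrete analogues of the Laguerre inequalities and a conjecture of I. Krasikov.} \texttt{arXiv:1005.5186}.

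\bibitem{CS}
H. B. Curry and I. J. Schoenberg. \textit{On P\'olya frequency functions IV: The fundamental spline functions and their limits.} J. Analyse Math. \textbf{17} (1966), 71--107.

\bibitem{Fi}
S. Fisk. \textit{Polynomials, roots, and interlacing.} \texttt{arXiv:math/0612833}.

\bibitem{Jia}
R.-Q. Jia. \textit{Total positivity of the discrete spline collocation matrix.} J. Approx. Theory \textbf{39} (1983), 11--23.

\bibitem{LPP}
T. Lam, A. Postnikov, and P. Pylyavskyy. \textit{Schur positivity and Schur log-concavity.} Amer. J. Math. \textbf{129} (2007), 1611--1622.

\bibitem{NT}
J.-C. Novelli and J.-Y. Thibon. \textit{On composition polynomials.} J. Combin. Theory Ser. A \textbf{152} (2017), 1--9.

\bibitem{Ok}
A. Okounkov. \textit{Log-concavity of multiplicities with application to characters of $U(\infty)$.} Adv. Math. \textbf{127} (1997), 258--282.

\end{thebibliography}

\end{document}
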